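\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Css}{\mathcal{C}_{\mathrm{ss}}}
\newcommand{\Ass}{\mathcal{A}_{\mathrm{ss}}}
\newcommand{\Cmin}{\mathcal{C}_{\mathrm{min}}}
\newcommand{\flatc}{\mathcal{A}_{\mathrm{flat}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title{Linking spheres and the Yang--Mills stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ramras's formulas for the exact connectivity of the space of central Yang--Mills connections over a Riemann surface, and of the space of flat connections over a non-orientable surface. The first non-zero homotopy group is detected by a small sphere linking one well-chosen stratum. This sphere is essential because a compact $1$--manifold cannot have exactly one boundary point. The argument uses no homology, tubular neighborhoods, or induction over the strata.
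\end{abstract}

\maketitle

\section{Introduction}

Fix a Hermitian bundle $E$ of rank $n\geqs 2$ and degree $k$ on a closed Riemann surface of genus $g\geqs 1$. The Yang--Mills functional on the affine space of unitary connections on $E$ attains its minimum on the set $\Cmin(E)$ of central Yang--Mills connections. (In rank one this set is an affine space, so there is nothing to compute.) Call a space \emph{precisely $j$--connected} if it is $j$--connected and its $(j+1)$--st homotopy group is non-zero, and write $[r]_n$ for the representative of $r$ modulo $n$ in $\{1,\ldots,n\}$. Ramras~\cite[Theorem 4.9]{Ramras} proved that $\Cmin(E)$ is precisely $(2c_0-2)$--connected, where
\begin{equation}\label{c0}
c_0=\begin{cases}
\gcd(n,k) & \text{if } g=1,\\
\min([k]_n,[-k]_n)+(g-1)(n-1) & \text{if } g>1.
\end{cases}
\end{equation}
We give a simpler proof of this result (Theorem~\ref{main}). The same argument yields its non-orientable counterpart (Theorem~\ref{non-orient}) and the connectivity of the associated maps to classifying spaces of gauge groups (Corollary~\ref{maps}).

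By work of Atiyah and Bott~\cite{AB}, Daskalopoulos~\cite{Dask} and R{\aa}de~\cite{Rade}, the space $\Cmin(E)$ is homotopy equivalent to the complement of the unstable Harder--Narasimhan strata. If $d$ is the least real codimension of such a stratum, general position shows that this complement is $(d-2)$--connected. This use of transversality goes back to Daskalopoulos and Uhlenbeck~\cite{DU}, and the bound appears in~\cite[Section 4]{Ramras-surface}. Two things remain: to show that $\pi_{d-1}$ is non-zero, and to compute $d$.

For the first, the proof in~\cite{Ramras} arranges all the strata in a sequence whose initial segments have open union. It then constructs tubular neighborhoods, follows a homology group through the resulting long exact sequences using Thom isomorphisms, and applies the Hurewicz and universal coefficient theorems. We work with a single stratum instead. Among the strata of codimension $d$, take one that is maximal in the Shatz order. Its frontier lies in strata of codimension at least $d+2$, so a generic $(d+1)$--dimensional homotopy never meets the frontier. The classical argument for invariance of mod~$2$ intersection numbers (see~\cite{Milnor}) then shows that a sphere linking this stratum is essential.

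For the second, we reduce to types of length two and express their codimensions through the residues $[-mk]_n$, as Ramras does. This settles genus one. In higher genus, the inequality $(m-1)(n-m-1)\geqs n-3$ takes the place of the estimates in~\cite{Ramras} and of the separate check for $n<6$. For $n/2<k<n$, this value of the least codimension is also recorded by Earl and Kirwan~\cite{EK} in their study of the Mumford relations.

Section~\ref{strata} states the standard facts about the stratification that we need. All of them are also taken as known in~\cite{Ramras}, and we use no result proved in that paper. Section~\ref{linking} contains the linking argument, and Section~\ref{conn} deduces the connectivity formulas.

\section{The Harder--Narasimhan strata}\label{strata}

Let $\A(E)$ be the space of unitary connections on $E$, completed in a Sobolev norm as in~\cite[Section 14]{AB}. It is an affine space over a separable Hilbert space. Taking $(0,1)$--parts identifies it with the space $\C(E)$ of holomorphic structures.

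A \emph{type} is a sequence $\mu=((n_1,k_1),\ldots,(n_r,k_r))$ of pairs of integers, called \emph{blocks}, with
$$n_i>0,\qquad \sum n_i=n,\qquad \sum k_i=k,\qquad k_1/n_1>\cdots>k_r/n_r.$$
The stratum $\C_\mu\subset\C(E)$ consists of the structures whose Harder--Narasimhan quotients have these ranks and degrees. The type with $r=1$ gives the semi-stable stratum $\Css(E)$, and we call the other types \emph{unstable}.

Let $P_\mu\colon[0,n]\to\R$ be the piecewise linear function whose graph joins the successive partial sums of the blocks, starting at $(0,0)$. In the \emph{Shatz order}, $\lambda\geqs\mu$ means $P_\lambda\geqs P_\mu$. The semi-stable type is the least element. Finally, set
\begin{equation}\label{codim}
c(\mu)=\sum_{i<j}\bigl(n_jk_i-n_ik_j+(g-1)n_in_j\bigr).
\end{equation}
Every summand is positive, since the slopes decrease and $g\geqs 1$.

\begin{theorem}[Atiyah--Bott, Shatz, Daskalopoulos, R{\aa}de]\label{facts}
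The countably many strata $\C_\mu$ partition $\C(E)$ and have the following properties.
\begin{enumerate}
\item[(a)] $\C_\mu$ is a locally closed smooth submanifold of real codimension $2c(\mu)$. In particular, $\Css(E)$ is open.
\item[(b)] $\overline{\C_\mu}\subset\bigcup_{\lambda\geqs\mu}\C_\lambda$.
\item[(c)] $\Css(E)$ deformation retracts onto $\Cmin(E)$.
\end{enumerate}
\end{theorem}

For (a), see~\cite[Sections 7 and 14]{AB} and~\cite[Theorem B]{Dask}. Part (b) originates in~\cite{Shatz} and is~\cite[(7.8)]{AB} or~\cite[Proposition 2.12]{Dask}. For (c), see~\cite{Dask,Rade}.

Every stratum is non-empty. Indeed, semi-stable bundles of every rank and degree exist when $g\geqs 1$ (apply (a) and Lemma~\ref{generic} below with $N$ a point), and their direct sums realize all types.

Now suppose instead that $E$ lies over a closed non-orientable surface $\Sigma$, whose orientable double cover $\pi\colon\wt\Sigma\to\Sigma$ has genus $\wt g\geqs 1$. The bundle $\pi^*E$ has degree zero, and pullback embeds $\A(E)$ in $\C(\pi^*E)$. Put $\A_\mu=\A(E)\cap\C_\mu$, and write $\Ass(E)$ for the semi-stable piece. A type is \emph{symmetric} if it is unchanged by reversing the blocks and negating their degrees. The following is due to Ho and Liu~\cite[Sections 5 and 7]{HL}; see also the summaries in~\cite[Section 1]{HLR} and~\cite{Baird}.

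\begin{theorem}[Ho--Liu]\label{facts-no}
If $\A_\mu$ is non-empty, then $\mu$ is symmetric and $\A_\mu$ is a locally closed smooth submanifold of $\A(E)$ of real codimension $c(\mu)$, computed with $g=\wt g$. The open stratum $\Ass(E)$ deformation retracts onto the space $\flatc(E)$ of flat connections.
\end{theorem}

Intersecting Theorem~\ref{facts}(b) with $\A(E)$ gives $\overline{\A_\mu}\subset\bigcup_{\lambda\geqs\mu}\A_\lambda$.

\section{Linking spheres}\label{linking}

In this section $V$ is a separable real Hilbert space, and $\{X_\alpha\}$ is a countable family of locally closed smooth submanifolds of $V$, each of finite codimension. We begin with the usual transversality lemma. It rests on Smale's theorem~\cite{Smale} that the regular values of a smooth Fredholm map between second countable Banach manifolds form a residual set.

\begin{lemma}\label{generic}
Let $N$ be a finite dimensional manifold without boundary, and let $f\colon N\to V$ and $\rho\colon N\to(0,\infty)$ be smooth. For a dense set of $v\in V$, the map $f_v=f+\rho v$ is transverse to every $X_\alpha$. In particular, it then misses each $X_\alpha$ of codimension greater than $\dim N$.
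\end{lemma}

\begin{proof}
Define $\Phi\colon N\times X_\alpha\to V$ by $\Phi(x,y)=(y-f(x))/\rho(x)$. Then $\Phi(x,y)=v$ if and only if $f_v(x)=y$, and at such a point
$$d\Phi(\xi,\eta)=\bigl(\eta-df_v(\xi)\bigr)/\rho(x).$$
Hence $\Phi$ is Fredholm, and $v$ is a regular value if and only if $f_v$ is transverse to $X_\alpha$. Intersect the resulting residual sets over all $\alpha$ and apply Baire's theorem.
\end{proof}

\begin{proposition}\label{link}
Let $d\geqs 2$. Suppose that $U=V\setminus\bigcup_\alpha X_\alpha$ is open and that every $X_\alpha$ has codimension at least $d$. Suppose also that the family has a non-empty member $X$ of codimension $d$ such that $\overline X\setminus X$ is covered by members of codimension at least $d+2$. Then $U$ is precisely $(d-2)$--connected.
\end{proposition}

\begin{proof}
Since $U$ is open, continuous maps of spheres and discs into $U$ can be uniformly approximated by smooth maps into $U$.

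By Lemma~\ref{generic}, $U$ is non-empty. For $0\leqs j\leqs d-2$, any map $S^j\to U$ is homotopic in $U$ to the boundary of a smooth map $f\colon D^{j+1}\to V$. Apply the lemma to the open disc, with $\rho(x)=1-|x|^2$. As $j+1<d$, we get a map $D^{j+1}\to U$ with the same boundary values as $f$. Thus $U$ is $(d-2)$--connected.

Now let $D=D^d$, and let $\delta\colon D\to V$ be an affine disc with $\delta(0)\in X$, transverse to $X$ at that point. Since $X$ is locally closed, we may shrink the disc so that $\delta^{-1}(\overline X)=\{0\}$. Let $\epsilon>0$ be the distance from $\delta(\partial D)$ to $\overline X$. Lemma~\ref{generic}, with $N=\partial D$ and $\rho=1$, gives a vector $v$ with $\|v\|<\epsilon$ such that $\delta+v$ maps $\partial D$ into $U$. We claim that this $(d-1)$--sphere is essential in $U$.

If not, approximating a null-homotopy gives a smooth map $\delta'\colon D\to U$ with $\|\delta'-\delta\|<\epsilon$ on $\partial D$. Define $H\colon D\times[0,1]\to V$ by
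$$H(x,t)=(1-t)\,\delta(x)+t\,\delta'(x)+t(1-t)(1-|x|^2)\,w,$$
where $w$ is chosen by Lemma~\ref{generic} so that $H$ is transverse to every $X_\alpha$ on the interior of the cylinder. Consider where $H$ can meet $\overline X$.
\begin{itemize}
\item The side $\partial D\times[0,1]$ misses $\overline X$, by the choice of $\epsilon$.
\item The top $D\times\{1\}$ misses $\overline X$, since it maps into the open set $U$, which is disjoint from $X$.
\item The bottom $D\times\{0\}$ meets $\overline X$ only at its center, where it is transverse to $X$.
\item The interior has dimension $d+1$, so it misses $\overline X\setminus X$.
\end{itemize}
Therefore $H^{-1}(X)=H^{-1}(\overline X)$ is compact. By transversality it is a $1$--manifold whose boundary is the single point $(0,0)$. This is impossible, so $\pi_{d-1}U\neq 0$.
\end{proof}

\section{Connectivity of the minimum critical set}\label{conn}

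To apply Proposition~\ref{link}, we must find the least codimension of an unstable stratum and choose $X$. We treat Riemann surfaces first.

\begin{lemma}\label{min}
For $n\geqs 2$, the minimum of $c$ over the unstable types is the number $c_0$ in~\eqref{c0}. It is attained by only finitely many types.
\end{lemma}

\begin{proof}
Let $(m,l)$ be the first block of an unstable type $\mu$, so that $0<m<n$ and $nl-mk>0$. Keeping only the summands of~\eqref{codim} with $i=1$ gives
$$c(\mu)\geqs nl-mk+(g-1)m(n-m),$$
with equality exactly when $r=2$. Conversely, every such pair $(m,l)$ is the first block of a unique type of length two. For fixed $m$, the least positive value of $nl-mk$ is $[-mk]_n$. So at most $n-1$ types minimize $c$, and the minimum is the least of the numbers
$$\varphi(m)=[-mk]_n+(g-1)m(n-m),\qquad 0<m<n.$$

If $n$ divides $k$, then $[-mk]_n=n$ for all $m$. The minimum is then $\varphi(1)=n+(g-1)(n-1)=c_0$. Assume from now on that $n$ does not divide $k$.

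Let $g=1$. Each $\varphi(m)$ is a positive multiple of $\gcd(n,k)$. By B\'ezout's identity, the congruence $-mk\equiv\gcd(n,k) \pmod n$ has a solution with $0\leqs m<n$, and $m\neq 0$ because $\gcd(n,k)<n$. So the minimum is $\gcd(n,k)$.

Let $g>1$, and put $q=\min([k]_n,[-k]_n)\leqs n/2$. The smaller of $\varphi(1)$ and $\varphi(n-1)$ is $q+(g-1)(n-1)=c_0$. If $2\leqs m\leqs n-2$, then $n\geqs 4$ and
$$\varphi(m)-(g-1)(n-1)=[-mk]_n+(g-1)(m-1)(n-m-1)\geqs 1+(n-3)\geqs \frac n2\geqs q.$$
Hence $\varphi(m)\geqs c_0$.
\end{proof}

\begin{theorem}[{Ramras~\cite[Theorem 4.9]{Ramras}}]\label{main}
Let $E$ be a Hermitian bundle of rank $n\geqs 2$ and degree $k$ over a closed Riemann surface of genus $g\geqs 1$. Then $\Cmin(E)$ is precisely $(2\gcd(n,k)-2)$--connected if $g=1$, and precisely
$$\bigl(2\min([k]_n,[-k]_n)+2(g-1)(n-1)-2\bigr)\text{--connected}$$
if $g>1$.
\end{theorem}

\begin{proof}
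Put $d=2c_0$. By Lemma~\ref{min}, every unstable stratum has codimension at least $d$, and we may choose a type $\mu$ that is maximal in the Shatz order among the finitely many with $c(\mu)=c_0$. Any $\lambda>\mu$ then has $2c(\lambda)\geqs d+2$. By Theorem~\ref{facts}(a) and (b), Proposition~\ref{link} applies to $U=\Css(E)$ and $X=\C_\mu$. Theorem~\ref{facts}(c) transfers its conclusion to $\Cmin(E)$.
\end{proof}

Over a non-orientable surface, codimensions may be odd. However, only the strata lying above $X$ need to have codimension at least $d+2$, and this is easy to check.

\begin{theorem}[{Ramras~\cite[Theorem 4.11]{Ramras}}]\label{non-orient}
Let $E$ be a Hermitian bundle of rank $n\geqs 9$ over a closed non-orientable surface $\Sigma$ whose orientable double cover has genus $\wt g\geqs 2$. Then $\flatc(E)$ is precisely $(2n\wt g-3\wt g-1)$--connected.
\end{theorem}

\begin{proof}
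Let $\lambda$ be a symmetric unstable type, and let $(a,b)$ be the sum of its blocks of positive slope. Then $1\leqs a\leqs n/2$ and $b\geqs 1$. The blocks of slope zero and of negative slope sum to $(n-2a,0)$ and $(a,-b)$, respectively. Keeping only the summands of~\eqref{codim} that pair blocks from two different groups among these three, we get
$$c(\lambda)\geqs\psi(a)+2(b-1)(n-a),\qquad\text{where }\ \psi(a)=2(n-a)+(\wt g-1)a(2n-3a).$$
Set $d=\psi(1)=2n\wt g-3\wt g+1$. The integer $2n-3a-3$ is at least $n/2-3>1$, so
\begin{equation}\label{psi}
\psi(a)-d=(a-1)\bigl((\wt g-1)(2n-3a-3)-2\bigr)\geqs 0.
\end{equation}
Hence $c(\lambda)\geqs d+(b-1)n$.

The type $\mu=((1,1),(n-2,0),(1,-1))$ has $c(\mu)=d$. Suppose that $\lambda\geqs\mu$ and $b=1$. Then $(a,1)$ is the only block of $\lambda$ of positive slope, and $1/a=P_\lambda(1)\geqs P_\mu(1)=1$ forces $\lambda=\mu$. So every symmetric $\lambda>\mu$ has $b\geqs 2$, and therefore $c(\lambda)\geqs d+2$.

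It remains to see that $\A_\mu$ is non-empty; we recall the construction (cf.~\cite[Section 7.1]{HL}). Let $L\to\wt\Sigma$ be a Hermitian line bundle of degree one, with any connection. Bundles on $\Sigma$ are classified by rank and first Chern class, so $E\cong\pi_*L\oplus E_0$ for some $E_0$ of rank $n-2$. Give $E_0$ a connection in $\Ass(E_0)$, which is non-empty by Lemma~\ref{generic}. The direct sum pulls back to $L\oplus\pi^*E_0\oplus\tau^*L$, where $\tau$ is the deck transformation. As $\tau$ reverses orientation, $\tau^*L$ has degree $-1$, and this sum has type $\mu$.

Now apply Proposition~\ref{link} with $U=\Ass(E)$ and $X=\A_\mu$, and use Theorem~\ref{facts-no}.
\end{proof}

\begin{remark}
The proof works whenever $n\geqs 3$ and~\eqref{psi} holds for $1\leqs a\leqs n/2$. For instance, it applies when $n=5$ and $\wt g=4$, where $\psi(1)=29$ and $\psi(2)=30$, and shows that $\flatc(E)$ is precisely $27$--connected. This case is left open in~\cite{Ramras} because there is a stratum of codimension $d+1$.
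\end{remark}

Finally, let $M$ denote the base surface, and let $\G(E)$ and $\G_0(E)$ be the gauge group and the based gauge group. Their classifying spaces are the components $\Map^E(M,BU(n))$ and $\Map^E_*(M,BU(n))$ of the mapping spaces determined by $E$~\cite[Section 2]{AB}. We follow the convention of~\cite{Ramras} that a map is $j$--connected if it is bijective on $\pi_i$ for $i\leqs j$ and surjective on $\pi_{j+1}$. Equivalently, its homotopy fiber is $j$--connected.

\begin{corollary}\label{maps}
In the situation of Theorem~\ref{main} or~\ref{non-orient}, with $\Cmin(E)=\flatc(E)$ in the latter case, the maps
$$\Cmin(E)_{h\G(E)}\to\Map^E(M,BU(n))\quad\text{and}\quad\Cmin(E)_{h\G_0(E)}\to\Map^E_*(M,BU(n))$$
have exactly the connectivity stated there for $\Cmin(E)$.
\end{corollary}

\begin{proof}
Each map is the projection of a Borel construction, so its homotopy fiber is $\Cmin(E)$.
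\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Baird} T.~Baird, \emph{Antiperfection of Yang--Mills Morse theory over a nonorientable surface}, arXiv:0902.4581.

\bibitem{Dask} G.~D. Daskalopoulos, \emph{The topology of the space of stable bundles on a compact Riemann surface}, J. Differential Geom. \textbf{36} (1992), 699--746.

\bibitem{DU} G.~D. Daskalopoulos and K.~K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology \textbf{34} (1995), 203--215.

\bibitem{EK} R.~Earl and F.~Kirwan, \emph{Complete sets of relations in the cohomology rings of moduli spaces of holomorphic bundles and parabolic bundles over a Riemann surface}, Proc. London Math. Soc. (3) \textbf{89} (2004), 570--622; arXiv:math/0305345.

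\bibitem{HL} N.-K. Ho and C.-C.~M. Liu, \emph{Yang--Mills connections on nonorientable surfaces}, Comm. Anal. Geom. \textbf{16} (2008), 617--679; arXiv:math/0605587.

\bibitem{HLR} N.-K. Ho, C.-C.~M. Liu and D.~A. Ramras, \emph{Orientability in Yang--Mills theory over nonorientable surfaces}, Comm. Anal. Geom. \textbf{17} (2009), 903--953; arXiv:0810.4882.

\bibitem{Milnor} J.~W. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{Rade} J.~R{\aa}de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem{Ramras-surface} D.~A. Ramras, \emph{Yang--Mills theory over surfaces and the Atiyah--Segal theorem}, Algebr. Geom. Topol. \textbf{8} (2008), 2209--2251; arXiv:0710.0681.

\bibitem{Ramras} D.~A. Ramras, \emph{The Yang--Mills stratification for surfaces revisited}, arXiv:0805.2587. Published in shorter form as \emph{On the Yang--Mills stratification for surfaces}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1851--1863. Theorem numbers refer to the arXiv version.

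\bibitem{Shatz} S.~S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. \textbf{35} (1977), 163--187.

\bibitem{Smale} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\end{thebibliography}

\end{document}
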